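\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\let\la\lambda \let\La\Lambda
\newcommand{\G}{\mathfrak G}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\otimes}
\newcommand{\nn}{\mathsf n}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title[On the hypergeometric map at a resonance step]
{On the image and the kernel of the hypergeometric map for the qKZ equation at a resonance step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hypergeometric solutions of the rational $sl(2)$ qKZ equation are labeled by singular vectors in a tensor product of $U_qsl(2)$ modules. We find the span of these solutions, and all linear relations among them, at every resonance value of the step. The highest weights and the step may be complex. At the first resonance the span is the space of quantized conformal blocks. This proves a conjecture of Mukhin and Varchenko and shows that at an integer level the dimension of that space is the Verlinde number. Their conjectural description of the relations holds if singular vectors are defined by divided powers, and fails in general otherwise. At the higher resonances we construct the algebraic equations that define the span.
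\end{abstract}

\maketitle

\section{Introduction}

In the $sl(2)$ Wess-Zumino-Witten model of level $c$, conformal blocks on the Riemann sphere can be described by linear algebra. Place irreducible modules $L_{\la_1},\dots,L_{\la_n}$, $2\la_i\in\{0,\dots,c\}$, at distinct points $z_1,\dots,z_n\in\C$. Let $L$ be their tensor product, let $(L)^{sing}_l$ be its space of singular vectors of weight $\sum\la_i-l$, and set
\[
\nu=2\sum_{i=1}^n\la_i-2l .
\]
For $0\le\nu\le c$, the blocks with weight $\nu/2$ at infinity form the kernel of $(\sum z_ie^{(i)})^{c+1-\nu}$ in $(L)^{sing}_l$. Feigin, Schechtman and Varchenko \cite{FSV} proved that the hypergeometric solutions \cite{SV1} of the Knizhnik-Zamolodchikov equation lie in this kernel, and Varchenko \cite{V} proved that they span it.

The qKZ equation \cite{FR} is a difference analogue of the KZ equation. It depends on a step $p$, and the level $c$ corresponds to $p=-c-2$. Its hypergeometric solutions were constructed for complex $p,\la_1,\dots,\la_n$ in \cite{TV1}, \cite{MV1}. They are encoded by the hypergeometric map
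\[
s(z):\ (L^q)^{sing}_l\to (L)^{sing}_l ,
\]
where $L^q$ is the corresponding tensor product of $U_qsl(2)$ modules and $q=e^{\pi i/p}$. By Theorem 24 in \cite{MV1}, this map is an isomorphism unless the resonance condition
\begin{equation}\label{res}
\nu+1+k+rp=0
\end{equation}
holds for some $k\in\{1,\dots,l\}$ and $r\in\N=\{1,2,\dots\}$.

The first resonance, $r=1$, was studied by Mukhin and Varchenko. In \cite{MV2} they defined the space of quantized conformal blocks $C(z)$ as the kernel of $(e(z))^k$ in $(L)^{sing}_l$, where
\begin{equation}\label{e(z)}
e(z)=\sum_{j=1}^n\Bigl(z_j+h^{(j)}+\sum_{i>j}2h^{(i)}\Bigr)e^{(j)} .
\end{equation}
In \cite{MV3} they proved the inclusions
\begin{equation}\label{inclusions}
\im s(z)\subset C(z),\qquad \ker s(z)\supset f_q^k\,(L^q)^{sing}_{l-k}.
\end{equation}
They showed that both are equalities if $p$ and all $2\la_i$ are integers and $l\le2\la_i\le-p-2$ (Theorems 10 and 12 in \cite{MV3}), and they conjectured that the assumption $l\le 2\la_i$ can be dropped.

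That assumption is restrictive: for two-dimensional modules it leaves only $l\le1$. For such modules two further cases are known. At level zero, Tarasov \cite{T} proved completeness of the hypergeometric solutions and found the relations among them. At level one, Rim\'anyi, Tarasov, Varchenko and Zinn-Justin \cite{RTVZ} showed that $C(z)$ is generically a line spanned by a hypergeometric solution. We know of no earlier description of the image for general $r$. For the differential equation, higher resonances are related to singular vectors of affine Verma modules and to admissible levels, see \cite{SV2}, \cite{KZA}.

In this paper we find the image and the kernel of $s(z)$ at all resonances. The parameters $p,z,\la$ are subject only to conditions \eqref{step}--\eqref{points} below, which are part of the standing assumptions of \cite{MV3}. Take the least $k$ satisfying \eqref{res}, and leave aside the case $\nu\in\Z_{<0}$, in which $(L)^{sing}_l=0$. Let $N\le\infty$ be the order of $q^2$, and let $d_j=\dim(L)_j-\dim(L)_{j-1}$. We prove the following.
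\begin{enumerate}
\item[(i)] The image of $s(z)$ is the kernel of an explicit operator $E(z):(L)^{sing}_l\to(L)^{sing}_{l-k}$, polynomial in $z$. For $r=1$ this operator is a nonzero multiple of $(e(z))^k$. See Theorem~\ref{image} and Lemma~\ref{first}.
\item[(ii)] The kernel of $s(z)$ consists of the singular vectors lying in $\sum_{j\ge1}f_q^{(j)}(L^q)_{l-j}$, where $f_q^{(j)}$ are the divided powers. Moreover, $s(z)$ identifies
\[
(L^q)^{prim}_l/f_q^k\,(L^q)^{prim}_{l-k}
\]
with $\ker E(z)$. Here $prim$ denotes the vectors killed by all divided powers of $e_q$. See Theorem~\ref{kernel}.
\item[(iii)] The rank of $s(z)$ is $d_l-d_{l-k}+d_{l-N}-d_{l-N-k}+d_{l-2N}-\dots$, see Theorem~\ref{kernel}.
\end{enumerate}
Thus for $r=1$ the first inclusion in \eqref{inclusions} is always an equality. The second is an equality if $l<N$, but not in general: six two-dimensional modules at level one give a counterexample. We also extend $s(z)$ to a map which produces all solutions with values in $(L)^{sing}_l$ (Theorem~\ref{complete}). This generalizes the completeness theorem of \cite{T}.

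The argument of \cite{MV3} bounds the kernel by the order of a zero of a determinant. We use instead the qKZ equation with an additional parameter $\mu$, whose hypergeometric map stays invertible at a resonance. As a function of $\mu$, this map satisfies the dynamical differential equation of Tarasov and Varchenko \cite{TV2}, which has a regular singularity at $\mu=0$. Our main observation is that $(e(z))^k$ is the obstruction to solving this equation in power series. The obstruction can then be read off from the local monodromy, which we express through $f_qe_q$. Descriptions of this monodromy were obtained earlier by Gautam and Toledano Laredo \cite{GTL} for a formal deformation parameter, and by Tarasov and Varchenko \cite{TV3} for cotangent bundles of Grassmannians.

Section~\ref{general} fixes the notation and lists the facts we need from representation theory. Section~\ref{hypergeometric} treats the hypergeometric integrals as functions of $\mu$. The resonance case is the subject of Section~\ref{resonance}.

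\section{General definitions and notations}\label{general}

\subsection{The Lie algebra $sl(2)$}

We follow the conventions of \cite{MV3}, so that $[h,e]=e$, $[h,f]=-f$, $[e,f]=2h$. Fix $n,l\in\N$ and $\la\in\C^n$, and set $\La=\sum\la_i$, $\nu=2\La-2l$. Let $V$ be the tensor product of the Verma modules with highest weights $\la_1,\dots,\la_n$, and let $L=L_{\la_1}\T\dots\T L_{\la_n}$ be the tensor product of their irreducible quotients. A superscript $(i)$ on $e,f,h$ indicates the action in the $i$-th factor. Put $\nn_i=\la_i-h^{(i)}$.

The vectors $f^{\bar l}v=f^{l_1}v_1\T\dots\T f^{l_n}v_n$, $\bar l\in\Z^n_{\ge0}$, form a basis of $V$. We call $\bar l$ \emph{admissible} if $l_i<\dim L_{\la_i}$ for all $i$. The admissible vectors give a basis of $L$. We write $(L)_j$ for the subspace of weight $\La-j$ and $(L)_j^{sing}$ for the kernel of $e$ in it, and similarly for $V$. Set $d_j=\dim(L)_j-\dim(L)_{j-1}$; in particular $d_j=0$ for $j<0$.

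If $\nu\notin\Z_{<0}$, then
\begin{equation}\label{dec}
(L)_l=\bigoplus_{j=0}^l f^j(L)^{sing}_{l-j}.
\end{equation}
The $j$-th summand has dimension $d_{l-j}$, and $e^j$ maps it isomorphically onto $(L)^{sing}_{l-j}$. The operator $fe$ acts on it by $j(\nu+j+1)$, and these numbers are distinct. Let $\Pi_j$ be the projector onto the $j$-th summand.

\subsection{The algebra $U_qsl(2)$}\label{Uq}

Put $q^x=e^{\pi ix/p}$, $S(x)=\sin(\pi x/p)$ and $[x]=S(x)/S(1)$. Let $N$ be the least positive integer in $p\Z$, with $N=\infty$ if there is none. Our standing conditions on $p,\la$ and $z\in\C^n$ are
\begin{gather}
\Real p<0,\qquad 1\notin p\Z,\label{step}\\
s+1\notin p\Z,\quad 2\la_i-s\notin p\Z,\qquad 0\le s<\min(l,\dim L_{\la_i}-1),\label{weights}\\
z_i-z_j\pm(\la_i+\la_j)+s\notin p\Z,\qquad i\ne j,\quad |s|<l.\label{points}
\end{gather}
Here $s\in\Z$ and $1\le i,j\le n$. These conditions are open in $p$. If $l\ge N$, they force $2\la_i\in\{0,\dots,N-1\}$ for all $i$.

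The algebra $U_qsl(2)$ has generators $e_q,f_q,q^{\pm h}$, with $[e_q,f_q]=[2h]$, $q^he_q=qe_qq^h$ and $q^hf_q=q^{-1}f_qq^h$. The element $q^h$ is group-like, and the coproduct of $x=e_q,f_q$ is $x\T q^h+q^{-h}\T x$. Let $V^q$ and $L^q$ be the deformations of $V$ and $L$. They have bases $f_q^{\bar l}v$ with the same sets of indices, and we use the same notation for their weight and singular subspaces.

Suppose that
\begin{equation}\label{generic}
[j]\ne0\quad(1\le j\le l),\qquad [\nu+j]\ne0\quad(2\le j\le 2l).
\end{equation}
For $u\in(L^q)^{sing}_{l-j}$ we have $e_qf_q^au=[a][\nu+2j-a+1]f_q^{a-1}u$. The usual induction on the weight then gives
\begin{equation}\label{qdec}
(L^q)_l=\bigoplus_{j=0}^lM_j(p),\qquad M_j(p)=f_q^j(L^q)^{sing}_{l-j},\qquad \dim M_j(p)=d_{l-j}.
\end{equation}
The operator $f_qe_q$ acts on the summands by the distinct numbers $[j][\nu+j+1]$. We denote its spectral projectors by $P_j$. The same construction applies to $V^q$.

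Under \eqref{step} and \eqref{weights}, the divided powers $e_q^{(j)}=e_q^j/[j]!$ and $f_q^{(j)}=f_q^j/[j]!$ act between the spaces $(L^q)_0,\dots,(L^q)_l$ by matrices holomorphic in $p$. Indeed, the coproduct expresses them through divided powers of order less than $N$ in the factors. A vector is called \emph{primitive} if it is killed by all $e_q^{(j)}$, $j\ge1$. Let $(L^q)^{prim}_j\subset(L^q)^{sing}_j$ be the subspace of primitive vectors. For $j<N$ the two spaces coincide.

\subsection{Tilting modules}\label{tilting}

In this subsection $N<\infty$ and $2\la_i\in\{0,\dots,N-1\}$ for all $i$. Then $L^q$ is a module over Lusztig's divided power form of $U_qsl(2)$, and $e_q^N=f_q^N=0$ on it. For $a\in\Z_{\ge0}$, let $\Delta(a)$ be the Weyl module with highest weight $a/2$. Applying $f_q^{(j)}$, $0\le j\le a$, to its highest vector gives a basis of it.

\begin{thm}[see \cite{A} and Section 2 in \cite{AT}]\label{tilt}
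The module $L^q$ is a direct sum of indecomposable tilting modules $T(a)$, $a\in\Z_{\ge0}$. If $a<N$ or $N$ divides $a+1$, then $T(a)=\Delta(a)$. If $a+1=bN+j$ with $b\ge1$, $0<j<N$, then there is a nonsplit exact sequence
\[
0\to\Delta(a)\to T(a)\to\Delta(a-2j)\to0 .
\]
The dimension of the space of primitive vectors of weight $a'/2\ge0$ in $T(a)$ equals the multiplicity of $\Delta(a')$ in $T(a)$.
\end{thm}

Let $v_T$ be the highest vector of $T=T(a)$. In the nonsplit case let $v'_T\in T$ be a weight vector projecting to the highest vector of $\Delta(a-2j)$. By Theorem~\ref{tilt}, the primitive vectors of $T$ of nonnegative weight are spanned by $v_T$ and, in the nonsplit case, $f_q^jv_T$. In particular $v'_T$ is not primitive. Since $j<N$, it follows that $e_qv'_T$ is a nonzero multiple of $f_q^{j-1}v_T$. Hence
\begin{equation}\label{nonsplit}
f_qe_qv'_T\ne0 .
\end{equation}

\subsection{The qKZ connection}

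Let $R_{ij}(x)$ be the rational $R$-matrix acting in the $i$-th and $j$-th factors, normalized to fix the product of the highest vectors. On $(V)_l$ it is meromorphic in $x,\la$, with poles only at $x=\la_i+\la_j-s$, $0\le s<l$, and it descends to $(L)_l$; see Theorem 1 in \cite{MV1} and the spectral decomposition preceding it. The \emph{qKZ equation with parameter $\mu$} is the system $\psi(z_1,\dots,z_i+p,\dots,z_n)=K_i(z;\mu)\psi(z)$, $i=1,\dots,n$, where
\begin{multline*}
K_i(z;\mu)=R_{i,i-1}(z_i-z_{i-1}+p)\cdots R_{i,1}(z_i-z_1+p)\,e^{\mu\nn_i}\\
\times R_{i,n}(z_i-z_n)\cdots R_{i,i+1}(z_i-z_{i+1}).
\end{multline*}
These operators are regular under \eqref{points}. When $\mu$ is not mentioned, we mean $\mu=0$.

\section{Hypergeometric solutions of the qKZ equation}\label{hypergeometric}

\subsection{The phase function and the weight functions}\label{functions}

Set $x_i=z_i+\la_i$ and $y_i=z_i-\la_i$. The \emph{phase function} is
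\[
\Phi(t)=\prod_{a=1}^l\prod_{i=1}^n\frac{\Gamma((t_a-y_i)/p)}{\Gamma((t_a-x_i)/p)}
\prod_{a<b}\frac{\Gamma((t_a-t_b-1)/p)}{\Gamma((t_a-t_b+1)/p)} .
\]
By the Stirling and reflection formulas, a ratio $\Gamma(x+\alpha)/\Gamma(x)$ grows at most polynomially as long as $x$ keeps a positive distance from its poles. We use this in all convergence arguments.

In the \emph{rational} and \emph{trigonometric} actions of the symmetric group on functions, the transposition $(a,a+1)$ exchanges $t_a$ and $t_{a+1}$ and multiplies the result by
\[
\frac{t_a-t_{a+1}-1}{t_a-t_{a+1}+1}\qquad\text{and}\qquad\frac{S(t_a-t_{a+1}-1)}{S(t_a-t_{a+1}+1)},
\]
respectively. For functions $g,g'$ of $a$ and $b$ variables, invariant under the rational action, put
\[
g*g'=\frac1{a!\,b!}\sum_{\sigma\in\mathbb S^{a+b}}[g(t_1,\dots,t_a)\,g'(t_{a+1},\dots,t_{a+b})]^{rat}_\sigma .
\]
This is the usual associative shuffle product. The trigonometric action defines a product $\star$ in the same way.

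\medskip
{\bf Remark.} Let $w$ and $W$ be invariant under the rational and trigonometric actions, respectively. For any $g$, the functions $\Phi W[g]_\sigma^{rat}$ and $\Phi w[g]^{trig}_\sigma$ are obtained from $\Phi Wg$ and $\Phi wg$ by permuting the variables. So all terms of a shuffle product contribute equally to an integral of $\Phi wW$ over a symmetric cycle.
\medskip

Introduce the functions of one variable
\[
u_i=\prod_{j\le i}\frac{t-y_j}{t-x_j},\qquad w_i=\frac{u_{i-1}}{t-x_i},\qquad
U_i=\prod_{j\le i}\frac{S(t-y_j)}{S(t-x_j)},\qquad W_i=\frac{q^{z_i-t}\,U_{i-1}}{S(t-x_i)} .
\]
In particular $u_0=U_0=1$, regarded as a function of one variable. The \emph{weight functions} are
\[
w_{\bar l}=\frac{w_1^{*l_1}*\dots*w_n^{*l_n}}{l_1!\cdots l_n!},\qquad
W_{\bar m}=W_1^{\star m_1}\star\dots\star W_n^{\star m_n}.
\]
These are the functions of \cite{TV1}, except that we do not divide $W_{\bar m}$ by $\prod[m_i]!$. The function $w_{\bar l}$ has at most simple poles, at $t_a=x_i$ and at $t_a-t_b+1=0$, $a<b$.

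Put $\xi_a=q^{2t_a}$. Let $\G_j$ be the space of functions
\[
P(\xi_1,\dots,\xi_j)\prod_{a=1}^j\prod_{i=1}^n\frac1{\xi_a-q^{2x_i}}\prod_{a<b}\frac{S(t_a-t_b)}{S(t_a-t_b+1)},
\]
where $P$ is a symmetric polynomial of degree at most $n$ in each variable. Define $\G^+_j\subset\G_j$ by requiring these degrees to be less than $n$, and $\G_j^-\subset\G_j$ by requiring $P$ to be divisible by $\xi_1\cdots\xi_j$. The direct sums $\G$, $\G^+$, $\G^-$ over $j$ are closed under $\star$. We have $U_i\in\G_1$ and $W_i\in\G_1^+$.

\subsection{Relations with representation theory}

As in \cite{TV1}, \cite{MV3}, define $\bb:V^q\to\G^+$ by
\[
\bb(f_q^{\bar m}v)=W_{\bar m}\prod_{i=1}^n\prod_{s=0}^{m_i-1}S(2\la_i-s).
\]
Define two operators $f_\pm:\G_j\to\G_{j+1}$ by
\begin{equation}\label{fpm}
f_\pm G=q^{\mp(\La-j)}\,G\star U_n-q^{\pm(\La-j)}\,U_0\star G .
\end{equation}
The first two assertions of the next lemma are contained in Section 4 of \cite{TV1}.

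\begin{lemma}\label{model}
We have $\bb f_q=f_+\bb$. The map $\bb$ sends singular vectors to $\G^+\cap\G^-$. The operator $f_-$ preserves $\G^-$.
\end{lemma}

\begin{proof}
Let $W'_i=q^{2t-2z_i}W_i$. A computation in two variables gives $W'_i\star W_i=q^2\,W_i\star W_i'$. Also
\[
2\sqrt{-1}\,U_{i-1}=q^{-\la_i}W'_i-q^{\la_i}W_i,\qquad 2\sqrt{-1}\,U_i=q^{\la_i}W'_i-q^{-\la_i}W_i .
\]
Therefore
\[
S(2\la_i-a)\,W_i^{\star(a+1)}=q^{a-\la_i}\,W_i^{\star a}\star U_i-q^{\la_i-a}\,U_{i-1}\star W_i^{\star a}.
\]
Substitute this in the $n$ terms of the coproduct of $f_q$. The sum telescopes to $\bb f_q=f_+\bb$.

For $G\in\G_j$, let $G^\circ\in\G_{j-1}$ be its value at $\xi_j=0$, with $G^\circ=0$ if $j=0$. Then $G\in\G^-$ if and only if $G^\circ=0$. For $G'\in\G_b$ we have
\[
(G\star G')^\circ=G\star (G')^\circ+q^{-2b}\,G^\circ\star G' .
\]
Moreover $U_i^\circ=q^{-2(\la_1+\dots+\la_i)}$ and $W_i^\circ=-2\sqrt{-1}\,q^{-\la_i}U_{i-1}^\circ$. These formulas give $(\bb u)^\circ=(q^{-1}-q)\,q^{1-\La-j}\,\bb(e_qu)$ for $u\in(V^q)_j$, and $(f_-G)^\circ=(q^{-\La-j}-q^{-\La-j})G=0$ for $G\in\G_j^-$.
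\end{proof}

\subsection{Hypergeometric integrals}

Let $\mu$ be close to a point of the interval $(0,2\pi i)$. For $\Real x_i<0<\Real y_i$, $i=1,\dots,n$, and $W\in\G_l^+$, the integral
\begin{equation}\label{int}
I_\mu(w,W)=\int_{\Real t_a=0}e^{\mu\sum t_a/p}\,\Phi\,w\,W\,d^lt
\end{equation}
has an exponentially decaying integrand. We need its analytic continuation to be holomorphic in all the parameters together, including $p$.

\begin{lemma}\label{contours}
The integral $I_\mu(w_{\bar l},W_{\bar m})$ continues to a holomorphic function of $\mu,p,z,\la$ on the set defined by \eqref{step} and
\begin{equation}\label{pinch}
x_i-y_j-s\notin p\Z_{\le0},\qquad i\le j,\quad 0\le s<m_i+\dots+m_j .
\end{equation}
\end{lemma}

\begin{proof}
Put $m^i=m_1+\dots+m_i$, and define $i(a)$ by $m^{i(a)-1}<a\le m^{i(a)}$. By the Remark in Section~\ref{functions}, we may replace $W_{\bar m}$ in \eqref{int} by $l!\prod_aW_{i(a)}(t_a)$. The poles of the new integrand lie on the hyperplanes
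\[
t_a=x_j+up\ \ (j\le i(a)),\qquad t_a=y_j-up\ \ (j\ge i(a)),\qquad t_b=t_a-1+up\ \ (a<b),
\]
where $u\in\Z_{\ge0}$. Consider closed sets $D_1,\dots,D_l\subset\C$ with piecewise smooth boundaries, each equal to a left half-plane outside a compact set. Call such a system \emph{separating} if, for the same ranges of indices,
\[
x_j+up\in\operatorname{int}D_a,\qquad y_j-up\notin D_a,\qquad D_a-1+up\subset\operatorname{int}D_b .
\]

The integral over $\partial D_1\times\dots\times\partial D_l$ does not depend on the separating system. Indeed, any two systems are contained in a third, namely a slight enlargement of their union. We can pass to the larger system by enlarging $D_l,D_{l-1},\dots,D_1$ in this order, and no pole is crossed. A separating system remains separating after a small change of the parameters, so the integral is holomorphic wherever such a system exists. In the initial domain we may take $D_a=\{\Real t\le0\}$.

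It remains to find a separating system under \eqref{pinch}. Let
\[
Q_a=\{x_j-s+up\ |\ j\le i(a),\ 0\le s<a-m^{j-1},\ u\ge0\}.
\]
Then $Q_a-1+up\subset Q_b$ for $a<b$, and by \eqref{pinch} the set $Q_a$ contains no point $y_j-up$ with $j\ge i(a)$. Take for $D_a$ the closed $a\delta$-neighborhood of $Q_a\cup\{\Real t\le-C\}$, with $C$ large and $\delta>0$ small.
\end{proof}

For generic parameters define $\widetilde\Psi(\mu):(V^q)_l\to(V)_l$ by
\[
\widetilde\Psi(\mu)u=\sum_{\bar l}I_\mu(w_{\bar l},\bb u)\,f^{\bar l}v .
\]
Conditions \eqref{weights} and \eqref{points} imply \eqref{pinch} for admissible $\bar m$. So the admissible rows and columns of $\widetilde\Psi$ define, under \eqref{step}--\eqref{points}, a map
\[
\Psi(\mu)=\Psi(z;\mu):\ (L^q)_l\to(L)_l ,
\]
holomorphic in $\mu,p,z$. We use three known facts.

\begin{thm}\label{known}
1. (Corollaries 5.25, 5.26 in \cite{TV1}.) For generic parameters, the columns of $\widetilde\Psi(\mu)$ solve the qKZ equation with parameter $\mu$.

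2. (Theorem 11 in \cite{MV1}.) Assume \eqref{step}--\eqref{points} and $l<N$. Then all entries of $\widetilde\Psi(\mu)$ are holomorphic in $z,\la$ at the given point, and the entries with an admissible row and a non-admissible column vanish there. Thus $\widetilde\Psi$ induces $\Psi$ on the quotients.

3. (The Selberg type integral, Section 5 in \cite{TV1}.) For $n=1$, the integral $I_\mu(w_{(l)},W_{(l)})$ equals
\[
(2i)^l\,e^{l\mu z_1/p}\Bigl(2\cosh\frac{\mu-\pi i}2\Bigr)^{-l(2\la_1-l+1)/p}\ \prod_{s=0}^{l-1}\frac{\Gamma(1/p)\,\Gamma((2\la_1-s)/p)}{\Gamma((s+1)/p)} .
\]
\end{thm}

By part 1 and Lemma~\ref{contours}, the columns of $\Psi(\mu)$ solve the qKZ equation with parameter $\mu$ under \eqref{step}--\eqref{points}. The next statement and the method of its proof go back to \cite{TV1}, \cite{MV1}. We give the argument because we need it at roots of unity.

\begin{thm}\label{iso}
Under \eqref{step}--\eqref{points}, the map $\Psi(z;\mu)$ is an isomorphism.
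\end{thm}

\begin{proof}
Put $z^H_i=z_i+(n-i)Hp$, $H\in\N$. By the qKZ equation, $\ker\Psi(z;\mu)\subset\ker\Psi(z^H;\mu)$. So it suffices to treat $z^H$ for large $H$.

Fix an admissible $\bar m$. For each $i$ choose a separating system for the one-point integral with data $z_i,\la_i,m_i$, and translate it by $(n-i)Hp$. For large $H$ these sets together form a separating system at $z^H$. Substitute $t_a=\tau_a+(n-i(a))Hp$ in the integrand used in Lemma~\ref{contours}.

Apart from $w_{\bar l}$, each factor that couples $t_a$ to a point $z_j$ with $j\ne i(a)$, or to a variable $t_b$ with $i(b)\neq i(a)$, has the form $\Gamma(\beta H+\eta+\alpha)/\Gamma(\beta H+\eta)$. Here $\beta\in\N$, $\alpha$ is a constant, and $\eta$ is an affine function of $\tau$ with $\Real(p\eta)$ bounded on the cycle. For $j<i(a)$ one obtains this form by combining the gamma functions with the sines in $W_{i(a)}$. After division by $(\beta H)^\alpha$, such a factor tends to $1$ and is bounded by a polynomial in $|\tau|$, uniformly in $H$.

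Further, $w_j(t_a)$ tends to $0$ for $j\ne i(a)$, and to $1/(\tau_a-x_j)$ for $j=i(a)$. Hence $w_{\bar l}$ tends to $\delta_{\bar l\bar m}$ times the product of the one-point weight functions. Its poles at $t_a-t_b+1=0$ are cancelled by zeros of $\Phi$, so dominated convergence applies. We get
\[
I_\mu(w_{\bar l},W_{\bar m})=C_{\bar m}(H)\,\bigl(\delta_{\bar l\bar m}\,I_1\cdots I_n+o(1)\bigr),
\]
where $C_{\bar m}(H)\ne0$ and $I_1,\dots,I_n$ are the one-point integrals. These integrals and the coefficients in the definition of $\bb$ are nonzero by \eqref{weights} and part 3 of Theorem~\ref{known}.
\end{proof}

By Theorem 10 in \cite{MV1}, all entries of $\Psi(\mu)$ can be written as integrals over one cycle. If $u$ is singular, then $\bb u\in\G^+\cap\G^-$ decays exponentially in each variable, and the integrals defining $\Psi(\mu)u$ converge near $\mu=0$ as well. Their values at $\mu=0$ define the \emph{hypergeometric map} of \cite{MV1}, \cite{MV3}:
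\begin{equation}\label{s}
s(z)u=\lim_{\mu\to0}\Psi(z;\mu)u,\qquad u\in(L^q)_l^{sing}.
\end{equation}
Only formula \eqref{s} is used below.

\subsection{The dynamical equation}

Set
\[
A(z)=\sum_{i=1}^n\Bigl(x_i\nn_i-\frac{\nn_i(\nn_i-1)}2\Bigr)+\sum_{j<i}e^{(j)}f^{(i)} .
\]
The following is the $sl(2)$ case of the equation of \cite{TV2}. We derive it in our normalization.

\begin{thm}\label{dynamical}
In the coordinate $\zeta=1-e^{-\mu}$, both $\widetilde\Psi$ and $\Psi$ satisfy the equation
\begin{equation}\label{ode}
p\,\zeta(1-\zeta)\frac{d\Psi}{d\zeta}=\bigl(\zeta A(z)-fe\bigr)\Psi .
\end{equation}
\end{thm}

\begin{proof}
The operators $A(z)$ and $fe$ descend from $V$ to $L$. So by Lemma~\ref{contours} it is enough to treat $\psi=\sum I_\mu(w_{\bar l},W)f^{\bar l}v$, $W\in\G_l^+$, in the domain of \eqref{int}.

We have $tw_i=u_{i-1}+x_iw_i$ and $u_i=u_{i-1}+2\la_iw_i$. Every function $g$ of one variable satisfies $(tg)*g-g*(tg)=g*g$. Hence $u_{i-1}*w_i-w_i*u_{i-1}=w_i*w_i$.

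Let $1_i\in\Z^n$ be the $i$-th unit vector. Let $Z_i(\bar l)$ be the product defining $w_{\bar l}$ with the factor $u_i$ inserted between the powers of $w_i$ and $w_{i+1}$. Multiplication by the sum of all variables is a derivation of the product $*$. So the relations above give
\begin{gather}
Z_i(\bar l)-Z_{i-1}(\bar l)=(l_i+1)(2\la_i-l_i)\,w_{\bar l+1_i},\label{Z1}\\
\Bigl(\sum_at_a\Bigr)w_{\bar l}=\sum_i\Bigl(x_il_i-\frac{l_i(l_i-1)}2\Bigr)w_{\bar l}+\sum_{i:\,l_i>0}Z_{i-1}(\bar l-1_i).\label{Z2}
\end{gather}

Let $\sum m_i=l-1$. By \eqref{Z1}, the integral $I_\mu(Z_i(\bar m)-Z_{i-1}(\bar m),W)$ is the $\bar m$-th coordinate of $e^{(i)}\psi$. In $I_\mu(Z_0(\bar m),W)$ we may replace $Z_0(\bar m)$ by $l\,w_{\bar m}(t_2,\dots,t_l)$. The function $\Phi W$ has no poles in $t_1$ in the strip $\Real p\le\Real t_1\le0$. The shift $t_1\mapsto t_1+p$ multiplies the integrand by
\[
e^\mu\,u_n(t_1)\prod_{b>1}\frac{t_1-t_b-1}{t_1-t_b+1},
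\]
which produces $e^\mu$ times a term of $w_{\bar m}*u_n$. Hence $I_\mu(Z_0(\bar m),W)=e^\mu I_\mu(Z_n(\bar m),W)$. It follows that $I_\mu(Z_0(\bar m),W)$ is the $\bar m$-th coordinate of $-e\psi/\zeta$.

Integrating \eqref{Z2}, we now obtain $p\,d\psi/d\mu=(A(z)-fe/\zeta)\psi$, which is \eqref{ode}.
\end{proof}

\subsection{The monodromy at $\mu=0$}

By Theorems~\ref{iso} and \ref{dynamical}, $\Psi$ is a fundamental solution of \eqref{ode}. The point $\zeta=0$ is a regular singularity, with exponents
\[
\rho_j(p)=-j(\nu+j+1)/p,\qquad j=0,\dots,l .
\]

\begin{thm}\label{monodromy}
Assume \eqref{step}--\eqref{generic}. Counterclockwise continuation around $\mu=0$ transforms $\Psi$ into $\Psi\Theta$, where $\Theta=\sum_je^{2\pi i\rho_j(p)}P_j$.
\end{thm}

The proof closes contours as in Theorem 9 of \cite{MV3}. The comparison of $\G^+$ with $\G^-$ is an analogue of the window shifts of \cite{DS}.

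\begin{proof}
First consider $\widetilde\Psi$ for generic real $p,z,\la$ with $p<0$ and $x_i<0<y_i$. Fix $w=w_{\bar l}$. For $-1\le\theta\le1$ let $\gamma_\theta=\{\theta|\tau|+i\tau\ |\ \tau\in\mathbb R\}$. Let $I^\theta_\mu(G)$, $G\in\G_l$, be the integral of $e^{\mu\sum t_a/p}\Phi wG$ over $\gamma_\theta^l$.

The poles of $\Phi,w,G$ lie on hyperplanes $t_a=\alpha$ and $t_a-t_b=\alpha$, with $\alpha$ in a discrete set of nonzero real numbers. The cycles $\gamma_\theta^l$ keep a positive distance from them. Therefore $I_\mu^{\pm1}(G)$ is holomorphic in the sector $\pm\Real\mu>|\Imag\mu|$. If $G\in\G_l^\pm$, then $I^0_\mu(G)$ is holomorphic in the strip $0<\pm\Imag\mu<2\pi$. In this strip, deformation of the cycle gives $I_\mu^0(G)=I^\theta_\mu(G)$ whenever $\theta\Real\mu\ge0$.

We claim that for $G\in\G_{l-1}$,
\begin{equation}\label{vanish}
I^{-1}_\mu(U_0\star G)=0,\qquad I^{1}_\mu(G\star U_n)=0 .
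\end{equation}
In the first integral replace $U_0\star G$ by $l\,G(t_2,\dots,t_l)$. The poles in $t_1$ are then $y_i-up$ and $t_b+1-up$, $u\ge0$, and all of them lie to the right of $\gamma_{-1}$. The integrand decays exponentially in the sector to the left of $\gamma_{-1}$, so the integral over $t_1$ vanishes. In the second integral use $l\,G(t_1,\dots,t_{l-1})U_n(t_l)$. The poles in $t_l$ are $x_i+up$ and $t_a-1+up$, and we close the contour to the right.

Let $u\in(V^q)^{sing}_{l-j}$ and $G^\pm=f_\pm^j\,\bb u$. By Lemma~\ref{model}, $G^\pm\in\G_l^\pm$ and $G^+=\bb(f_q^ju)$. Put $\sigma=j(\nu+j+1)/2$. Formula \eqref{fpm} gives
\begin{align*}
G^\pm&\equiv q^{\mp\sigma}\,\bb u\star U_n^{\star j} &&\text{modulo } U_0\star\G_{l-1},\\
G^\pm&\equiv(-1)^jq^{\pm\sigma}\,U_0^{\star j}\star\bb u &&\text{modulo } \G_{l-1}\star U_n .
\end{align*}
By \eqref{vanish}, the continuation of $I^0_\mu(G^+)$ across the negative real axis is $q^{-2\sigma}I^0_\mu(G^-)$. The continuation of $I_\mu^0(G^-)$ across the positive real axis is $q^{-2\sigma}I^0_\mu(G^+)$. So a full turn multiplies $\widetilde\Psi f_q^ju$ by $q^{-4\sigma}=e^{2\pi i\rho_j(p)}$.

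We have proved the identity $\mathcal M\widetilde\Psi=\widetilde\Psi\Theta$ at a fixed $\mu\in(0,2\pi i)$, where $\mathcal M$ is the transport of \eqref{ode} around the loop. The operator $\mathcal M$ is holomorphic in $p,z,\la$. By Lemma~\ref{contours}, both sides are holomorphic for $\Real p<0$ outside a locally finite union of hyperplanes. They agree on an open set of real points, hence on this whole domain. By part 2 of Theorem~\ref{known}, the identity extends to the given parameters and descends to $\Psi$.
\end{proof}

\section{The hypergeometric solutions in the case of resonance}\label{resonance}

\subsection{The space of quantized conformal blocks}\label{blocks}

From now on we assume \eqref{step}--\eqref{points} and the resonance condition \eqref{res}, with the least possible $k\in\{1,\dots,l\}$.

If $\nu\in\Z_{<0}$, then $-rp=\nu+1+k$ is a positive integer not exceeding $l$. Then $N\le l$, the module $L$ is finite dimensional, and $(L)^{sing}_l=0$. We exclude this trivial case and assume $\nu\notin\Z_{<0}$.

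A power series $\sum_{a\ge0}\psi_a\zeta^a$ solves \eqref{ode} if and only if $\psi_0\in(L)^{sing}_l$ and
\begin{equation}\label{recursion}
(fe+ap)\,\psi_a=(A(z)+(a-1)p)\,\psi_{a-1},\qquad a\ge1 .
\end{equation}
For $a=kr$, the operator on the left vanishes on the $k$-th summand of \eqref{dec}, so the recursion meets an obstruction. To write it down, treat the step as a variable $p'$. Define maps $X_a(p'):(L)^{sing}_l\to(L)_l$, rational in $p'$ and polynomial in $z$, by
\[
X_0=\operatorname{id},\qquad X_a(p')=(fe+ap')^{-1}\bigl(A(z)+(a-1)p'\bigr)X_{a-1}(p').
\]

\begin{lemma}\label{regular}
For $a<kr$, the function $X_a(p')$ is regular at $p'=p$.
\end{lemma}

Lemma~\ref{regular} is proved in Section~\ref{deformation}. Set
\[
E(z)=e^k\,\Pi_k\bigl(A(z)+(kr-1)p\bigr)X_{kr-1}(p):\ (L)^{sing}_l\to(L)^{sing}_{l-k}.
\]
This is a polynomial in $z$ of degree at most $kr$. We define the \emph{space of quantized conformal blocks} by
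\[
C(z)=\ker E(z).
\]
For $r=1$ this agrees with the definition of \cite{MV2}, \cite{MV3}.

\begin{lemma}\label{first}
If $r=1$, then $E(z)=\dfrac{(-1)^{k-1}k}{(k-1)!}\,(e(z))^k$ on $(L)^{sing}_l$.
\end{lemma}

\begin{proof}
From the definitions, $[e,A(z)]=e(z)$ and $[e,e(z)]=-e^2$. Hence
\[
e^aA(z)=A(z)e^a+a\,e(z)e^{a-1}-\binom a2e^a .
\]
If $e^a\psi=0$, it follows that $e^{a+1}A(z)\psi=0$ and $e^aA(z)\psi=a\,e(z)e^{a-1}\psi$.

The kernel of $e^{a+1}$ in $(L)_l$ is the sum of the summands of \eqref{dec} with $j\le a$. On it $e^a(fe+ap')=a(\nu+a+1+p')e^a$. By induction, $e^{a+1}X_a=0$ and
\[
e^aX_a(p')=(e(z))^a\prod_{j=1}^a\frac1{\nu+j+1+p'} .
\]
At $p'=p$ the denominators are $j-k$. The vector to which $\Pi_k$ is applied in the definition of $E(z)$ is killed by $e^{k+1}$, so $\Pi_k$ may be omitted. Thus $E(z)=k\,e(z)e^{k-1}X_{k-1}(p)$, and the formula follows.
\end{proof}

\subsection{Deformation of the step}\label{deformation}

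In the remaining proofs $p_0$ denotes the resonance step, and $p$ runs over a small disc centered at $p_0$. The standard bases identify all the spaces $(L^q)_l$ with one space $M$. For $p\ne p_0$, condition \eqref{generic} holds and no two exponents $\rho_j(p)$ differ by an integer. So Theorem~\ref{monodromy} gives
\begin{equation}\label{frobenius}
\Psi u=\zeta^{\rho_j(p)}\cdot(\text{a function holomorphic at }\zeta=0),\qquad u\in M_j(p),\quad p\ne p_0 .
\end{equation}

For $\Sigma\subset\{0,\dots,l\}$, put $P_\Sigma=\sum_{j\in\Sigma}P_j$ and
\[
M_\Sigma=\lim_{p\to p_0}\ \bigoplus_{j\in\Sigma}M_j(p),\qquad B_j=M_{\{j,\dots,l\}} .
\]
The limit exists in the Grassmannian, since $P_\Sigma$ is meromorphic in $p$. If $P_\Sigma$ is holomorphic at $p_0$, then for any $\Sigma'$,
\begin{equation}\label{split}
M_{\Sigma'}=M_{\Sigma'\cap\Sigma}\oplus M_{\Sigma'\setminus\Sigma},\qquad M_{\Sigma'}\cap M_\Sigma=M_{\Sigma'\cap\Sigma}.
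\end{equation}
Write $\rho^0_j=\rho_j(p_0)$, so that $\rho_0^0=0$ and $\rho_k^0=kr$. Consider the sets
\[
\Omega=\{j\ |\ \rho_j^0\in\Z\},\qquad J=\{j\ |\ [j][\nu+j+1]=0\text{ at }p_0\},\qquad J'=J\setminus\{0,k\}.
\]

\begin{lemma}\label{J}
We have $k\le N$ and $\{0,k\}\subset J\subset\Omega$. If $j\in J'$, then $j>k$ and $\rho^0_j>kr$. If $l<N$, then $J'$ is empty.
\end{lemma}

\begin{proof}
Two integers $j$ with $\nu+j+1\in p_0\Z$ differ by a multiple of $N$. This settles the case $l<N$. If $l\ge N$, then $p_0$ is a negative rational number and $\nu\in\Z_{\ge0}$. Hence $J\subset\Omega$ and the numbers $\rho_j^0$ increase with $j$. Also $k$ is the least positive integer such that $N$ divides $\nu+k+1$, so it is the least nonzero element of $J$.
\end{proof}

By Lemma~\ref{contours} and Theorem~\ref{iso}, the monodromy matrix $\Theta$ is holomorphic at $p_0$. Now $P_\Omega$ is the spectral projector of $\Theta$ for the eigenvalues near $1$, and $P_J$ is the spectral projector of $f_qe_q$ for the eigenvalues near $0$. So both are holomorphic at $p_0$. The same is true of
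\[
\mathcal N=\sum_{j\in\Omega}(\rho_j(p)-\rho_j^0)P_j ,
\]
which equals $(2\pi i)^{-1}\log\Theta$ on $\im P_\Omega$ and $0$ on $\ker P_\Omega$. At $p_0$ the operator $\mathcal N$ is nilpotent.

The function $\Psi P_\Omega\,\zeta^{-\mathcal N}$ is single-valued near $\zeta=0$. Expand it in a Laurent series,
\[
\Psi P_\Omega\,\zeta^{-\mathcal N}=\sum_{a\in\Z}Y_a\zeta^a .
\]
The coefficients $Y_a:M\to(L)_l$ are holomorphic in $p$ on the whole disc. By \eqref{frobenius},
\begin{equation}\label{order}
Y_aP_j=0\qquad\text{for }j\in\Omega,\quad a<\rho^0_j,\quad p\ne p_0 .
\end{equation}
Let $F^a=M_\Sigma$ with $\Sigma=\{j\in\Omega\ |\ \rho_j^0\ge a\}$.

\begin{lemma}\label{filtration}
At $p=p_0$, the map $Y_a$ induces an isomorphism of $F^a/F^{a+1}$ onto the kernel of $fe+ap_0$ in $(L)_l$. For $u\in F^0$ we have $\lim_{\mu\to0}\Psi u=Y_0u$.
\end{lemma}

\begin{proof}
Let $\mathcal S^a$ be the space of solutions of \eqref{ode} at $p_0$ with coordinates in $\zeta^a\C\{\zeta\}[\log\zeta]$. The coefficient of $\zeta^a$ in such a solution is a polynomial $\psi$ in $\log\zeta$ satisfying $p_0\psi'=-(fe+ap_0)\psi$. Since $fe$ is diagonalizable, $\psi$ is a constant vector in $\ker(fe+ap_0)$. So $\mathcal S^a/\mathcal S^{a+1}$ embeds in this kernel. By \eqref{dec} and \eqref{qdec}, the kernel has the same dimension as $F^a/F^{a+1}$. Both filtrations vanish for large $a$, so $\dim\mathcal S^a\le\dim F^a$.

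By continuity and \eqref{order}, the space $F^a$ is preserved by $\mathcal N$ and killed by $Y_b$ for $b<a$. Hence $\Psi F^a\subset\mathcal S^a$. As $\Psi$ is injective, $\Psi F^a=\mathcal S^a$ for all $a$, and the embeddings above are isomorphisms. For $u\in F^a$, the constant coefficient of $\zeta^a$ in $\Psi u$ is $Y_au$.
\end{proof}

Define $\bar s(z)=Y_0P_J$.

\begin{thm}\label{complete}
At $p=p_0$, the map $\bar s(z)$ extends $s(z)$, has kernel $B_1$, and maps $(L^q)_l$ onto $(L)^{sing}_l$. For every $u\in(L^q)_l$, the function $\bar s(z)u$ solves the qKZ equation. Every meromorphic solution with values in $(L)^{sing}_l$ is a linear combination of these with $p_0$-periodic coefficients.
\end{thm}

\begin{proof}
By Lemma~\ref{J} and \eqref{split}, we have $F^0=M_J+F^1$ and $M_J\cap F^1=M_{J\setminus\{0\}}$. So by Lemma~\ref{filtration} the image of $\bar s(z)$ is $\ker fe=(L)^{sing}_l$, and its kernel is $M_{J\setminus\{0\}}\oplus\ker P_J=B_1$.

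The same lemma gives $\bar s(z)u=\lim_{\mu\to0}\Psi(z;\mu)P_Ju$. A singular vector is fixed by $P_J$, so $\bar s(z)$ extends $s(z)$. The operators $P_J,P_\Omega,\mathcal N$ do not depend on $z$. Hence $\bar s(z)$ is holomorphic on the set \eqref{points}, and we may let $\mu\to0$ in the qKZ equation. Finally, $B_1$ does not depend on $z$, so a basis of $M/B_1$ gives a fundamental system of solutions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{regular}]
Let $p\ne p_0$ and $0\le a<kr$. On $M_0(p)$ we have $Y_a=X_a(p)Y_0$ by \eqref{frobenius} and \eqref{recursion}. On $M_j(p)$, $j\in J\setminus\{0\}$, both $Y_a$ and $Y_0$ vanish by \eqref{order}. Thus $Y_aP_J=X_a(p)\,\bar s(z)$. By Theorem~\ref{complete}, the map $\bar s(z):M\to(L)^{sing}_l$ has a right inverse holomorphic at $p_0$. So $X_a$ is regular at $p_0$ for all $z$ satisfying \eqref{points}. Being polynomial in $z$, it is regular for all $z$.
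\end{proof}

The next lemma describes the limit subspaces in terms of the quantum group. If $N=\infty$, only the term $a=0$ is present in \eqref{dim}.

\begin{lemma}\label{algebra}
At $p=p_0$ the following statements hold.

1. $B_1=\sum_{j\ge1}f_q^{(j)}(L^q)_{l-j}$ and $M_{\{0\}}=(L^q)_l^{prim}$.

2. $(L^q)^{prim}_l\cap B_1=f_q^k(L^q)^{prim}_{l-k}$. The codimension of this subspace in $(L^q)^{prim}_l$ is
\begin{equation}\label{dim}
\sum_{a\ge0}\,(d_{l-aN}-d_{l-k-aN}).
\end{equation}

3. If $k<N$, $u\in M$ and $f_qe_qu\in M_{J'}$, then $u\in(L^q)^{prim}_l+B_1$.

4. If $k=N$, then $M=(L^q)^{prim}_l\oplus B_1$.
\end{lemma}

\begin{proof}
By continuity in $p$,
\begin{equation}\label{easy}
M_{\{0\}}\subset(L^q)^{prim}_l,\qquad f_q^{(j)}(L^q)_{l-j}\subset B_i\quad\text{for } j\ge i .
\end{equation}
Also $\dim M_{\{0\}}=d_l$ and $\dim B_i=\sum_{j\ge i}d_{l-j}$. We distinguish two cases.

\emph{Suppose that $\dim L_{\la_i}>l$ for some $i$.} Then $l<N$ by \eqref{weights}. So primitive and singular vectors coincide, $J=\{0,k\}$, and part 4 is vacuous. Order the basis vectors by the $i$-th coordinate of the index. Looking at leading terms and using \eqref{weights}, we see that for $j<l$ the operator $f_q$ is injective on $(L^q)_j$ and the operator $e_q$ maps onto $(L^q)_j$. Part 1 follows from \eqref{easy} by comparing dimensions. Since $[\nu+k+1]=0$, we have
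\[
f_q^k(L^q)^{sing}_{l-k}\subset(L^q)^{sing}_l\cap B_1\subset M_J\cap B_1=M_{\{k\}} .
\]
The outer spaces both have dimension $d_{l-k}$, which proves part 2. In part 3 we have $f_qe_qu=0$, hence $e_qu=0$.

\emph{Suppose that $\dim L_{\la_i}\le l$ for all $i$.} Then $\nu\in\Z_{\ge0}$, the number $N$ is finite and divides $\nu+k+1$, and $2\la_i<N$ by \eqref{weights}. Decompose $L^q$ as in Theorem~\ref{tilt}. By comparison of characters, the Weyl factor $\Delta(\nu+2j)$, $j\ge0$, occurs $d_{l-j}$ times. For each occurrence, apply $f_q^{(j)}$ to the corresponding vector $v_T$ or $v'_T$. This gives a basis of $M$. By \eqref{easy} and a count of dimensions, the vectors with $j\ge i$ form a basis of $B_i$. Also $\dim(L^q)^{prim}_l=d_l$ by Theorem~\ref{tilt}. This proves part 1.

If $k=N$, then $\Delta(\nu)$ occurs only in the summands $T(\nu)$. This proves part 4. Part 2 follows in this case, because $f_q^N=0$ and \eqref{dim} telescopes to $d_l$.

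Let $k<N$. Then $\Delta(\nu)$ occurs exactly in the summands $T(\nu)$ and $T(\nu+2k)$. A basis of $(L^q)^{prim}_l$ is formed by the vectors $v_T$ with $T\simeq T(\nu)$ and the vectors $f_q^kv_T$ with $T\simeq T(\nu+2k)$. The latter span the intersection with $B_1$. Similarly, $(L^q)^{prim}_{l-k}$ is spanned by the $v_T$ with $T\simeq T(\nu+2k)$ and the $f_q^{N-k}v_T$ with $T\simeq T(\nu+2N)$. As $f_q^N=0$, we obtain the equality in part 2. Let $n_j$ be the multiplicity of $T(\nu+2j)$ in $L^q$. The codimension in part 2 is $n_0$, and it equals \eqref{dim} because
\[
d_{l-aN}=n_{aN}+n_{aN+k},\qquad d_{l-k-aN}=n_{aN+k}+n_{(a+1)N}.
\]

For part 3, note that $M_{J'}\subset B_{k+1}$ projects to zero in every summand $T\simeq T(\nu+2k)$. The component of $u$ in such a summand is $\alpha v'_T+\beta f_q^kv_T$, and $f_qe_q$ sends it to $\alpha f_qe_qv'_T$. By \eqref{nonsplit}, $\alpha=0$. So modulo $B_1$ the vector $u$ is a combination of the vectors $v_T$ with $T\simeq T(\nu)$.
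\end{proof}

\subsection{The image of $s(z)$}

\begin{thm}\label{image}
Let $p,z,\la$ satisfy \eqref{step}--\eqref{points}, and let $\nu\notin\Z_{<0}$. Let $k\in\{1,\dots,l\}$ be the least number for which \eqref{res} holds with some $r\in\N$. Then
\[
s(z)\,(L^q)^{sing}_l=s(z)\,(L^q)^{prim}_l=C(z).
\]
\end{thm}

{\bf Example.} Let $l=k=1$ and $r=2$, so that $\la_1+\dots+\la_n=-p$. Then $X_1=p^{-1}A(z)+p^{-2}f\,e(z)$. A vector $\psi\in(L)_1^{sing}$ is the value of a hypergeometric solution at $z$ if and only if
\[
e(z)\bigl(pA(z)+f\,e(z)-p^2\bigr)\psi=0 .
\]

\begin{proof}
We keep the notation of Section~\ref{deformation}. Let $E_p$ be given by the formula for $E(z)$ with the variable step $p$. By Lemma~\ref{regular}, it is holomorphic at $p_0$.

Let $p\ne p_0$. On $M_0(p)$ the coefficients $Y_a$ satisfy \eqref{recursion}. Apply $e^k\Pi_k$ to this relation for $a=kr$. Since $k(\nu+k+1)=-krp_0$, we get
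\begin{equation}\label{key}
E_p\,\bar s(z)=kr\,(p-p_0)\,e^k\Pi_kY_{kr}P_0 .
\end{equation}

Suppose that $k=N$. Restrict \eqref{key} to $M_0(p)$ and let $p\to p_0$. We find that $E(z)\bar s(z)$ vanishes on $M_{\{0\}}=(L^q)^{prim}_l$. By Theorem~\ref{complete} and part 4 of Lemma~\ref{algebra}, this space is mapped onto $(L)^{sing}_l$. So all three spaces in the theorem equal $(L)^{sing}_l$.

Suppose that $k<N$. By \eqref{order} and Lemma~\ref{J}, $Y_{kr}P_j=0$ for $j\in J'$. Hence
\[
Y_{kr}P_0=Y_{kr}\Bigl(1-\frac{f_qe_q}{[k][\nu+k+1]}\Bigr)P_J .
\]
The number $[k]$ is nonzero at $p_0$, while $[\nu+k+1]=-\sin(\pi rp_0/p)/S(1)$ has a simple zero there. So the limit of \eqref{key} is
\begin{equation}\label{limit}
E(z)\,\bar s(z)=\gamma\,e^k\Pi_kY_{kr}\,f_qe_qP_J,\qquad\gamma\ne0 .
\end{equation}
The right hand side vanishes on singular vectors. Thus $s(z)(L^q)^{sing}_l\subset C(z)$.

Conversely, let $\psi\in C(z)$. By Theorem~\ref{complete}, $\psi=\bar s(z)u$ for some $u\in M_J$. By continuity, $f_qe_qu\in M_{J\setminus\{0\}}\subset F^{kr}$. By Lemma~\ref{filtration}, $Y_{kr}$ identifies $F^{kr}/F^{kr+1}$ with $f^k(L)^{sing}_{l-k}$, and $e^k\Pi_k$ is injective on the latter space. Hence \eqref{limit} gives
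\[
f_qe_qu\in M_J\cap F^{kr+1}=M_{J'} .
\]
By part 3 of Lemma~\ref{algebra}, $u$ is the sum of a primitive vector and a vector of $B_1=\ker\bar s(z)$. So $\psi\in s(z)(L^q)^{prim}_l$.
\end{proof}

\begin{corollary}\label{invariant}
Under the assumptions of Theorem~\ref{image},
\[
K_i(z;0)\,C(z)=C(z_1,\dots,z_i+p,\dots,z_n),\qquad i=1,\dots,n .
\]
\end{corollary}

Indeed, $C(z)$ is spanned by the values of solutions. For $r=1$ the corollary is the $sl(2)$ case of the qKZ invariance proved in \cite{MV2}.

\subsection{The kernel of $s(z)$}

\begin{thm}\label{kernel}
Under the assumptions of Theorem~\ref{image},
\[
\ker s(z)=(L^q)^{sing}_l\cap\sum_{j\ge1}f_q^{(j)}(L^q)_{l-j}.
\]
The map $s(z)$ induces an isomorphism
\[
(L^q)^{prim}_l/f_q^k\,(L^q)^{prim}_{l-k}\ \to\ C(z),
\]
and $\dim C(z)$ is given by \eqref{dim}.
\end{thm}

\begin{proof}
By Theorem~\ref{complete}, $\ker s(z)=(L^q)^{sing}_l\cap B_1$. By Theorem~\ref{image}, the primitive vectors are mapped onto $C(z)$. Now apply parts 1 and 2 of Lemma~\ref{algebra}.
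\end{proof}

\begin{corollary}\label{small}
Suppose in addition that $l<N$. Then $\ker s(z)=f_q^k\,(L^q)^{sing}_{l-k}$ and $\dim C(z)=d_l-d_{l-k}$.
\end{corollary}

Indeed, for $l<N$ all the singular vectors involved are primitive. The corollary applies whenever $p$ is irrational or one of the modules is infinite dimensional.

\subsection{Finite dimensional representations and an integer step}

Let $c\in\Z_{\ge0}$ and $p=-c-2$. Let $2\la_1,\dots,2\la_n$ and $\nu$ belong to $\{0,\dots,c\}$, and put $k=c+1-\nu$. Then $N=c+2$, and conditions \eqref{step} and \eqref{weights} hold. If $k>l$, there is no resonance and $s(z)$ is an isomorphism by \cite{MV1}. So let $k\le l$. Then \eqref{res} holds with $r=1$, and $k$ is minimal.

\begin{corollary}\label{conjecture}
For every $z$ satisfying \eqref{points}, the values of the hypergeometric solutions span the space
\[
C(z)=\{\psi\in(L)^{sing}_l\ |\ (e(z))^k\psi=0\}.
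\]
Its dimension equals the dimension of the space of classical conformal blocks of level $c$ with weights $\la_1,\dots,\la_n,\nu/2$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{image} and Lemma~\ref{first}. The number $d_{l-j}$ is the multiplicity of $L_{\nu/2+j}$ in $L$. So \eqref{dim} is the alternating sum of these multiplicities over the dominant weights in the shifted affine Weyl group orbit of $\nu/2$. This is the Kac-Walton formula for the dimension of the space of classical blocks, see Exercise 13.35 in \cite{K}.
\end{proof}

Thus Theorem 12 of \cite{MV3} holds without the assumption $l\le2\la_i$. By Corollary~\ref{small}, so does Theorem 10 of \cite{MV3} as long as $l\le c+1$. For larger $l$ the divided powers in Theorem~\ref{kernel} cannot be avoided.

\medskip
{\bf Example.} Let $c=1$, $n=6$, $l=3$ and $\la_1=\dots=\la_6=1/2$. Then $N=3$, $\nu=0$, $k=2$, and $(d_0,d_1,d_2,d_3)=(1,5,9,5)$. The rank of $s(z)$ is $d_3-d_1+d_0=1$.

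The spaces $(L^q)_3$ and $(L^q)_2$ have dimensions $20$ and $15$. The map $e_q$ between them is not onto, since $e_q^3=0$ and $e_q^2\ne0$ on $(L^q)_2$. So $\dim(L^q)_3^{sing}\ge6$ and $\dim\ker s(z)\ge5$.

On the other hand, $(L^q)_1^{sing}$ has dimension $5$. Since $[6]=0$, it contains the line $f_q(L^q)_0$, which is killed by $f_q^2$. Hence $\dim f_q^2(L^q)_1^{sing}\le4$, and the second inclusion in \eqref{inclusions} is strict.

\end{document}
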